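\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Rl}{\mathbb R}
\newcommand{\Cl}{\mathbb C}
\newcommand{\Hil}{\mathcal H}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\DD}{\mathcal D}
\newcommand{\Ss}{\mathscr S}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fJ}{\mathfrak J}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fN}{\mathfrak N}
\newcommand{\te}{\theta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\bt}{\mathbin{\overline\otimes}}
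\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}

\title{Local Observables in Noncommutative Deformations\\ of Quantum Field Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Moyal deformation of a Wightman theory is known to be localized in wedges, and is expected to contain no observables with better localization. In four dimensions this expectation is proved for every Wightman theory with a unique vacuum: an operator localized in two wedges which are not translates of each other is a multiple of the identity. In two dimensions the expectation is shown to be false, and a minimal length appears. The deformation of any massive theory has non-injective wedge algebras and no observables in sufficiently small double cones. But for the free massive field with noncommutativity $\kappa$, every double cone of diameter larger than $\sqrt{\pi\kappa/6}$ carries a type III$_1$ factor for which the vacuum is cyclic.
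\end{abstract}

\section{Introduction}

Quantum fields on noncommutative Minkowski space \cite{DFR} are nonlocal, but they keep a remnant of causality. Grosse and Lechner \cite{GL08} deformed an arbitrary Wightman field $\phi$ to a family of fields $\phi^\te$, labelled by antisymmetric matrices, and proved as their main locality theorem that $\phi^\te(x)$ is localized in a wedge $W(\te)+x$. The case of free fields goes back to \cite{GL07}. The operator-algebraic form of the deformation, the warped convolution, is due to Buchholz and Summers \cite{BS} and was developed further in \cite{BLS}.

The wedge-locality theorem leaves open whether anything can be localized in smaller regions. This question was raised in \cite{GL07}, and in \cite{BS,GL08} the local algebras are expected to be trivial. The closest results known to us are the following. Buchholz, Lechner and Summers \cite[Sec.~4]{BLS} showed that in more than two dimensions the vacuum is in general not cyclic for intersections of wedge algebras. Lechner and Scotford \cite{LS} proved that the deformed two-dimensional free field has no observables in lightlike intervals. For two-dimensional models with \emph{regular} scattering functions, modular nuclearity has been used to produce local observables \cite{BL,Le08,AL}. The scattering function $e^{i\kappa m^2\sinh\beta}$ of the deformed free field is not regular, since it is unbounded on every strip around the real axis.

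In this paper we decide the question, with an answer that depends on the dimension. In four dimensions, wedge-locality is optimal for every Wightman theory with a unique vacuum. Bounded regions, spacelike cones, and even the slabs between opposite wedges contain only scalars (Theorem~\ref{thm:4d}). In two dimensions, let $\ell_0$ be the infimum of the diameters of double cones containing non-trivial observables. We prove that $\ell_0>0$ for every theory without massless excitations (Theorem~\ref{thm:min}), which contains the result of \cite{LS} on lightlike intervals. For the free massive field, however, $\ell_0$ is finite (Theorem~\ref{thm:split}):
\[
 0<\ell_0\leq\sqrt{\pi\kappa/6}\,.
\]
Above this length one obtains a local quantum field theory with the Reeh-Schlieder property, whose local algebras are not hyperfinite. We do not determine the exact value of $\ell_0$.

The two-dimensional results have heuristic precursors. Scattering phases of this form lead to a Hagedorn spectrum \cite{DFG}, a Hagedorn spectrum is associated with a minimal splitting distance \cite{DDFL}, and holographic computations point to such a distance in related $T\bar T$ models \cite{AK}. For chiral theories, the deformed wedge algebra approaches a free product at large relative boosts \cite{PT}. Our proof of non-injectivity is guided by a similar analogy with free groups, in particular by the Akemann-Ostrand property \cite{AO}.

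Section~\ref{sec:setting} collects our assumptions and the known facts we use. Section~\ref{sec:high} treats higher dimensions. The lower bound on $\ell_0$ is proved in Section~\ref{sec:min} and the upper bound in Section~\ref{sec:free}. Section~\ref{sec:concl} lists what remains open.

We use the metric $(+,-,\dots,-)$ and write $p\te q=p_\mu\te^{\mu\nu}q_\nu$. The translations are $U(x)=e^{iP\cdot x}=\int e^{ip\cdot x}dE(p)$, with adjoint action $\alpha_x$, and $\om=\langle\Om,\,\cdot\,\Om\rangle$ is the vacuum state. Throughout, $\dim\Hil>1$.

\section{Deformed fields and deformed wedge algebras}\label{sec:setting}

\subsection{Wightman fields in $d\geq3$ dimensions}

We consider a Wightman theory of finitely many Bose and Fermi fields as in \cite[Sec.~2.1]{GL08}, and assume that the translation invariant vectors are the multiples of $\Om$. For $g$ in the Borchers-Uhlmann algebra of test functions, $\Psi(g)$ denotes the vector created from $\Om$ by the undeformed fields, and $\om(g):=\langle\Om,\Psi(g)\rangle$. These vectors form the dense domain $\DD$. The translate of $g$ by $x$ is written $g_{(x)}$.

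The Moyal tensor product $f\ot_\te g$ arises from $f\ot g$ by multiplying its Fourier transform with $e^{-\frac i2p\te q}$, where $p$ and $q$ are the total momenta of $f$ and $g$. The deformed fields are
\[
 \phi^\te(f)\Psi(g):=\Psi(f\ot_\te g).
\]
We use the following facts from \cite[Lemma~3.1, Prop.~4.1]{GL08}. The product $\ot_\te$ is associative and $(f\ot_\te g)^*=g^*\ot_\te f^*$. The fields are translation covariant and $\phi^\te(f)^*\supset\phi^\te(f^*)$. For any non-empty open set $O$, the polynomials in the $\phi^\te(f)$, $\supp f\subset O$, generate a dense subspace from $\Om$.

In four dimensions, $\te$ ranges over a Lorentz orbit $\Sigma\neq\{0\}$. To each $\te\in\Sigma$ belongs a wedge $W(\te)$ with edge through the origin, and $W(-\te)=-W(\te)=W(\te)'$. The wedge-locality theorem of \cite{GL08} states that the fields $\phi^\te$ in $W(\te)+x$ (anti-)commute with the fields $\phi^{-\te}$ in $-W(\te)+x$.

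\begin{definition}{\bf (Operators localized in a wedge)}\label{def:loc}
A bounded operator $X$ commutes weakly with $\phi^\te(f)$ if $\langle\phi^\te(f^*)\Phi,X\Phi'\rangle=\langle\Phi,X\phi^\te(f)\Phi'\rangle$ for all $\Phi,\Phi'\in\DD$. It is localized in $W(\te)+x$ if it commutes weakly with all $\phi^{-\te}(f)$, $\supp f\subset-W(\te)+x$.
\end{definition}

Only weak commutativity is required, so no assumptions on self-adjointness or affiliation are involved.

\subsection{Wedge algebras in two dimensions}\label{sec:2d}

In two dimensions we work with bounded operators. Let $W=\{x:x^1>|x^0|\}$. A \emph{Borchers triple} $(\M,U,\Om)$ consists of a von Neumann algebra $\M$, a positive energy representation $U$ of $\Rl^2$ with $\alpha_x(\M)\subset\M$ for $x\in\overline W$, and an invariant unit vector $\Om$ which is cyclic and separating for $\M$. The modular group acts on the translations as the group of boosts \cite{Bo92}. We always assume:
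\begin{itemize}
\item[(N)] A vector invariant under the translations along a light ray is a multiple of $\Om$.
\end{itemize}
This holds whenever the vacuum is unique and there is a mass gap.

Fix $\kappa>0$ and put $Qp:=-\frac12\te p:=\frac\kappa2(p^1,p^0)$, so that $Q$ maps the forward light cone onto $W$. Call a bounded operator $C$ smooth if $x\mapsto\alpha_x(C)$ is smooth in norm. Its warped convolutions are
\[
 C^{\pm\te}:=\int\alpha_{\pm Qp}(C)\,dE(p)=\int dE(p)\,\alpha_{\pm Qp}(C).
\]
We need the following results of \cite[Secs.~2, 3]{BLS} and \cite{Rie}. The norm of $C^\te$ is bounded by a constant times the sum of the norms of finitely many derivatives of $C$. The map $C\mapsto C^\te$ commutes with adjoints, translations and boosts, and $C^\te\Om=C\Om$. It takes the Rieffel product, which inserts the phase $e^{ip\cdot Qq}$ between components of momentum transfer $p$ and $q$, to the operator product. The algebra
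\[
 \M_\te:=\{C^\te:C\in\M\text{ smooth}\}''
\]
forms a Borchers triple with $U,\Om$ and has the same modular data $J,\Delta$ as $\M$. Its commutant is generated by the $D^{-\te}$, $D\in\M'$ smooth. Like the algebra of any Borchers triple with unique vacuum, $\M_\te$ is a type III$_1$ factor (Driessler, Longo; see \cite[Lemma~2.1]{Le08}).

A double cone $O=(W+x)\cap(W'+y)$, $y-x\in W$, has the diameter $|O|:=\sqrt{-(y-x)^2}$ and the algebra
\[
 \A(O):=\alpha_x(\M_\te)\cap\alpha_y(\M_\te)'.
\]
Up to unitary equivalence $\A(O)$ depends only on $|O|$, and it grows with $O$. We set
\[
 \ell_0:=\inf\{|O|:\A(O)\neq\Cl1\}\in[0,\infty].
\]

\begin{lemma}{\bf (Irreducibility along light rays)}\label{lem:irr}
Let $\mathcal R$ be a $^*$-algebra with cyclic vector $\Om$, and let $n$ be lightlike. A bounded operator $Y$ commuting with $\alpha_{sn}(\mathcal R)$ for all $s\in\Rl$ is a scalar.
\end{lemma}
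\begin{proof}
For $R\in\mathcal R$, the bounded function $s\mapsto\om(\alpha_{sn}(R)Y)=\om(Y\alpha_{sn}(R))$ has spectrum in both closed half lines, so it is constant. By (N), its mean is $\om(R)\om(Y)$. Hence $Y\Om=\om(Y)\Om$, and $Y=\om(Y)1$ on the dense set $\mathcal R\Om$.
\end{proof}

\section{Optimality of wedge-locality in higher dimensions}\label{sec:high}

The idea is to move one cluster of fields to spacelike infinity. In the limit, the deformation survives as the unitary
\[
 S_\te:=\int e^{\frac i2q\te p}\,dE(q)\ot dE(p)
\]
on $\Hil\ot\Hil$. A localized operator would have to be compatible with two different such phases. In this section $d\geq3$, and $\te$ may be any antisymmetric matrix.

\begin{lemma}{\bf (Two-cluster limits)}\label{lem:cluster}
Let $e$ be spacelike and let $v,h,g$ be test functions. The vectors $\Psi(h_{(\la e)}\ot g)$ are bounded as $\la\to\infty$, and for every $\Xi\in\Hil$,
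\begin{equation}\label{eq:cluster}
 \lim_{\la\to\infty}\big\langle\Psi\big(v^*_{(\la e)}\ot_\te(h_{(\la e)}\ot g)\big),\Xi\big\rangle
 =\big\langle S_\te(\Psi(h)\ot\Psi(g)),\Psi(v)\ot\Xi\big\rangle .
\end{equation}
\end{lemma}
\begin{proof}
Let $F$ be a Schwartz function of several points, and let $F_\la$ arise by translating a subset of its arguments by $\la e$. Then $\om(F_\la)$ converges to the product of the Wightman distributions of the two groups of arguments, evaluated on $F$.

For two consecutive groups this is the cluster theorem \cite{SW,Jost}. In general, cut $F$ off smoothly to a ball of radius $\eps\la$. By temperedness the error tends to zero. For small $\eps$ the two groups are then spacelike separated and can be reordered by locality. A sign could occur only if both groups contain an odd number of Fermi fields. The limit vanishes in that case, because odd vacuum expectation values vanish by clustering and anticommutativity.

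Applied to $F^*\ot F$, this shows that $\|\Psi(F_\la)\|$ is bounded. The test function in \eqref{eq:cluster} is of the form $F_\la$ with $F=v^*\ot_\te(h\ot g)$, so it suffices to consider $\Xi=\Psi(g')$. The two groups are then $(v^*,h)$ and $(g'^*,g)$. In the limit, translation invariance forces the total momentum of $v^*$ to be $-q$, where $q$ is that of $h$. If $p$ is the total momentum of $g$, the Moyal factor becomes $e^{\frac i2q\te(q+p)}=e^{\frac i2q\te p}$. This is \eqref{eq:cluster}.
\end{proof}

\begin{lemma}{\bf (Product vectors fixed by the twist)}\label{lem:fixed}
If $\te\neq0$, $\Phi\notin\Cl\Om$ and $S_\te(\Phi\ot\Xi)=\Phi\ot\Xi$, then $\Xi\in\Cl\Om$.
\end{lemma}
\begin{proof}
For $y\neq0$ let $Z_y:=\{p\neq0:p\cdot y\in2\pi\mathbb Z\}$. For $p\neq0$, the analytic function $\La\mapsto\La p\cdot y$ on the connected Lorentz group is not constant, since that group acts irreducibly for $d\geq3$. So $\La p\notin Z_y$ for almost all $\La$. By Fubini's theorem, $\langle\Psi,E(\La^{-1}Z_y)\Psi\rangle=0$ for each $\Psi$ and almost all $\La$. This expression is continuous in $\La$ by covariance, and hence $E(Z_y)=0$.

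The hypothesis says that $U(-\frac12\te q)\Xi=\Xi$ for almost all $q$ with respect to the spectral measure of $\Phi$. This measure is not concentrated at $0$, and $\ker\te\setminus\{0\}$ lies in some $Z_y$. So $\Xi$ is invariant under a translation $y'\neq0$. Since $E(Z_{y'})=0$, it follows that $\Xi\in E(\{0\})\Hil=\Cl\Om$.
\end{proof}

\begin{proposition}{\bf (Joint irreducibility of two deformations)}\label{prop:joint}
Let $\te_1\neq\te_2$, let $O_1,O_2$ be non-empty open sets, and let $e$ be spacelike. Suppose that a bounded operator $X$ commutes weakly with $\phi^{\te_j}(f)$ whenever $\supp f\subset O_j+\Rl_{\geq0}\,e$, $j=1,2$. Then $X$ is a scalar.
\end{proposition}
\begin{proof}
Let $V$ be a polynomial in the fields $\phi^{\te_j}(f)$, $\supp f\subset O_j$, and let $v$ be the corresponding sum of Moyal tensor products. Then $\Phi:=V\Om=\Psi(v)$ and $V^*\Psi(g)=\Psi(v^*\ot_{\te_j}g)$. Since the fields leave $\DD$ invariant, $X$ commutes weakly with $\alpha_{\la e}(V)$, $\la\geq0$. Lemma~\ref{lem:cluster} therefore gives
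\begin{equation}\label{eq:limit}
 \lim_{\la\to\infty}\big\langle\Psi(h_{(\la e)}\ot g),XU(\la e)\Phi\big\rangle
 =\big\langle S_{\te_j}(\Psi(h)\ot\Psi(g)),\Phi\ot X\Om\big\rangle .
\end{equation}
The vectors $\Phi$ of this form are dense, and the scalar products on the left are bounded by a constant times $\|\Phi\|$. So \eqref{eq:limit} holds for all $\Phi\in\Hil$ and both values of $j$.

The left hand side does not depend on $j$. Thus $S_{\te_1-\te_2}$ fixes $\Phi\ot X\Om$ for all $\Phi$, and $X\Om=\om(X)\Om$ by Lemma~\ref{lem:fixed}. Finally, $\langle\Phi',XV\Om\rangle=\langle V^*\Phi',X\Om\rangle=\om(X)\langle\Phi',V\Om\rangle$ for $\Phi'\in\DD$, so $X=\om(X)1$.
\end{proof}

\begin{theorem}{\bf (Wedge-locality is optimal)}\label{thm:4d}
Let $d=4$, let $\te_1,\te_2\in\Sigma$ be different, and let $x_1,x_2\in\Rl^4$. A bounded operator localized in both $W(\te_1)+x_1$ and $W(\te_2)+x_2$ is a multiple of the identity.
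\end{theorem}
\begin{proof}
Each wedge $-W(\te_j)$ is the set where two linear forms are positive. If these four forms are linearly independent, the two open wedges have a common point $e$. Otherwise the forms have a common zero $e\neq0$, which lies on both edges. In either case $e$ is spacelike, and both wedges are stable under adding $\la e$, $\la\geq0$. Now apply Proposition~\ref{prop:joint} to $-\te_j$ and $O_j=-W(\te_j)+x_j$.
\end{proof}

So the deformed theory has no observables in any region contained in two wedges that are not translates of each other. This covers bounded regions, cones whose directions lie compactly inside a wedge, and slabs between opposite wedges. The proof is the same for $d>4$. For $d=3$, Proposition~\ref{prop:joint} applies to overlapping and to opposite wedges, which is enough for these three types of regions. For $d=2$, opposite wedges have no spacelike direction in common, and different methods are needed.

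\section{The minimal length in two dimensions}\label{sec:min}

Let $(\M,U,\Om)$ be a Borchers triple satisfying (N). We first show that the vacuum correlations between $\M_\te$ and $\M_\te'$ cannot persist in a representation in which \emph{all} translates of the deformed wedge operators commute with those of the opposite wedge. We then show that observables in arbitrarily small double cones would produce such a representation.

\subsection{Moyal products of bounded operators}

We use the coordinates $u,v=(x^1\pm x^0)/\sqrt2$ and $k,l=(p^0\mp p^1)/\sqrt2$. With $c:=\kappa/2$,
\[
 W=\{u,v>0\},\qquad p\cdot x=ku-lv,\qquad p\cdot Qp'=c\,(kl'-lk').
\]
The positive generators corresponding to $k$ and $l$ are denoted $P_u$ and $P_v$. For $\la>0$, let $\sigma_\la$ be the boost with $\sigma_\la\alpha_{(u,v)}=\alpha_{(u/\la,\la v)}\sigma_\la$.

For $A=(A_1,\dots,A_n)\in\M^n$ and $F\in\Ss(\Rl^{2n})$ we put
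\[
 A[F]:=\Big(\int dx\,F(x)\,\alpha_{x_1}(A_1)\cdots\alpha_{x_n}(A_n)\Big)^{\te},\qquad
 \hat F(k,l):=\int dx\,F(x)\,e^{i\sum_j(k_ju_j-l_jv_j)} .
\]
The norm of $A[F]$ is bounded by $\prod_j\|A_j\|$ times a Schwartz seminorm of $F$. Writing $K=\sum k_j$ and $L=\sum l_j$, the product rule of Section~\ref{sec:2d} reads
\begin{equation}\label{eq:prod}
 A[F]\,B[G]=(A,B)[H],\qquad \hat H=\hat F(k,l)\,\hat G(k',l')\,e^{ic(KL'-LK')}.
\end{equation}

Let $\fM$ and $\fN$ be the $C^*$-algebras generated by the $C^\te$ and the $D^{-\te}$, for smooth $C\in\M$ and $D\in\M'$. Then $A[F]\in\fM$ if $\supp F\subset\overline W{}^n$. Let $\fA$ be the norm closure of $\bigcup_x\alpha_x(\fM)$, and $\fL$ that of $\bigcup_u\alpha_{(u,0)}(\fM)$.

We call $A[F]$ \emph{elementary} if the Fourier transform $\tilde F(k,v)$ of $F$ in the $u$-variables belongs to $C_c^\infty(\Rl^n\times(0,\infty)^n)$. Its \emph{transfers} are the values of $K$ on $\supp\tilde F$; they describe by how much it changes $P_u$. The elementary operators generate $\fL$, and the adjoint of an elementary operator is elementary with opposite transfers.

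\begin{lemma}{\bf (Products returning to the wedge)}\label{lem:return}
Let $Y=A[F]$ be elementary with strictly negative transfers. Let $B=C[g]$, where $C\in\M$ and the Fourier transform $\tilde g(u,l)$ of $g$ in $v$ belongs to $C^\infty_c((0,\infty)^2)$. Then, as $\la\to\infty$,
\[
 \operatorname{dist}(\sigma_\la(Y)B,\fM)\to0,\qquad\sigma_\la(Y)B\Om\to0 .
\]
\end{lemma}
\begin{proof}
Let $K\leq-K_0<0$ on $\supp\tilde F$. Then $\sigma_\la(Y)$ vanishes on the spectral subspace $P_u<\la K_0$, which proves the second claim.

By \eqref{eq:prod}, $\sigma_\la(Y)B$ belongs to the function with Fourier transform
\[
 \hat F(k/\la,\la l)\,\hat g(k',l')\,e^{icKl'}e^{-icLk'}.
\]
Let $H_\la$ be the function obtained by omitting the last factor. We first check that this omission is harmless. The bilinear maps $(F,g)\mapsto\sigma_\la(A[F])\,C[g]$ are continuous uniformly in $\la$. By the kernel theorem they extend to equicontinuous linear maps $R_\la$ on $\Ss(\Rl^{2n+2})$. We have $(\sigma_\la A,C)[H_\la]=R_\la(G_\la)$ with $\hat G_\la=\hat F\hat g\,e^{icLk'/\la}$, and $G_\la\to F\ot g$ in $\Ss$. Hence
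\[
 \|\sigma_\la(Y)B-(\sigma_\la A,C)[H_\la]\|\to0 .
\]

In position space,
\begin{align*}
 H_\la(u,v;u',v')&=\int\frac{dl'}{2\pi}\,e^{il'v'}\,\tilde g(u',l')\,F\big(\la(u_1-cl'),\dots,\la(u_n-cl');v/\la\big)\\
 &=\int\frac{d^nk}{(2\pi)^n}\,e^{-i\la\sum k_ju_j}\,\tilde F(k,v/\la)\,g(u',v'+c\la K).
\end{align*}
So $H_\la$ is supported in $v_j\geq0$, $u'\geq0$, and its Schwartz seminorms grow at most polynomially in $\la$. Choose $\delta>0$ with $cl'\geq2\delta$ on $\supp\tilde g$. Where some $u_j\leq\delta$, the first formula shows that $H_\la$ and its derivatives are uniformly $O(\la^{-\infty})$. Where $v'\leq\delta$, the second formula shows the same.

Multiply $H_\la$ by a fixed smooth cutoff in each $u_j$ and in $v'$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[\delta,\infty)$. This changes $H_\la$ by $O(\la^{-\infty})$ in $\Ss$, and the result is supported in $\overline W{}^{n+1}$.
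\end{proof}

\subsection{Absence of decoupling states}

A state $\rho$ on $\fA\ot_{\max}\fN$ will be called \emph{decoupling} if
\begin{equation}\label{eq:dec}
 \rho(A\ot A')=\om(AA'),\qquad A\in\fM,\ A'\in\fN .
\end{equation}
Since $\M_\te$ is a factor, $\fM\cup\fN$ is irreducible, and the right hand side is a pure state on $\fM\ot_{\max}\fN$.

\begin{lemma}{\bf (Disjointness from invariant states)}\label{lem:disj}
Let $\pi$ be a representation of $\fL\ot_{\max}\fN$ and $\xi$ a unit vector whose state satisfies \eqref{eq:dec}. If the functional induced on $\fL$ by a vector $\eta$ is invariant under all $\alpha_{(u,0)}$, then $\langle\eta,\xi\rangle=0$.
\end{lemma}
\begin{proof}
Let $e$ be the central support of $\eta$ in $\pi(\fL)''$. It commutes with $\pi(\fL)$ and $\pi(\fN)$. Suppose $e\xi\neq0$, and let $\rho'$ be the state of this vector. By purity, $\rho'$ again satisfies \eqref{eq:dec}.

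On $\fL$, the state $\rho'$ is normal with respect to the GNS representation of an invariant state. There the $\alpha_{(u,0)}$ are implemented by a continuous unitary group, so $\|\rho'\circ\alpha_{(u,0)}-\rho'\|\to0$ on $\fL$ as $u\to0$. For $Y\in\alpha_{(-u,0)}(\fM)$ we have $\alpha_{(u/\la,0)}\sigma_\la(Y)\in\fM$, and therefore $\rho'(\sigma_\la(Y))\to\om(Y)$ as $\la\to\infty$.

Any weak$^*$ limit point of $\rho'\circ(\sigma_\la\ot\sigma_\la)$ thus satisfies \eqref{eq:dec} and equals $\om$ on $\fL$. By Lemma~\ref{lem:irr}, $\om$ is pure on $\fL$, so the limit is a product state. Then $\om(AA')=\om(A)\om(A')$ for all $A\in\fM$, $A'\in\fN$, contradicting $\dim\Hil>1$. Hence $e\xi=0$.
\end{proof}

\begin{proposition}{\bf (Non-existence of decoupling states)}\label{prop:nodec}
There is no decoupling state.
\end{proposition}
\begin{proof}
Suppose $\rho$ is one, with GNS data $\pi,\xi$. Let $\pi_\infty$ be the ultraproduct of the representations $\pi\circ(\sigma_\la\ot\sigma_\la)$, $\la\in\mathbb N$, along a free ultrafilter. We regard $\xi$ and $\eta:=\pi(B\ot A')\xi$ as constant sequences, where $B$ is as in Lemma~\ref{lem:return} and $A'\in\fN$. The state of $\xi$ in $\pi_\infty$ satisfies \eqref{eq:dec}. By Lemma~\ref{lem:return} and \eqref{eq:dec}, $\pi(\sigma_\la(Y)B\ot1)\xi\to0$, and so
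\begin{equation}\label{eq:kill}
 \pi_\infty(Y)\eta=0\qquad\text{for elementary $Y$ with strictly negative transfers.}
\end{equation}

We claim that the functional of $\eta$ on $\fL$ is invariant under $\alpha_{(u,0)}$. Let $Z=Y_1\cdots Y_r$ be a product of elementary operators, whose test functions are supported where all $v$-variables are at least $\delta>0$. Fix $\eps>0$ with $4cr\eps<\delta$. A partition of unity in the transfers writes $Z$ as a finite sum of such products in which the transfers of the $i$-th factor lie in an interval $[K_i^0-\eps,K_i^0+\eps]$.

Consider one of these products, and assume $\sum_iK_i^0<-r\eps$. Let $j$ be the largest index with $\sum_{i\geq j}K^0_i<-r\eps$. On the support of the test functions, the sums $t_i:=\sum_{i'\geq i}K_{i'}$ of the transfers satisfy
\[
 t_j<0,\qquad t_i\geq-2r\eps\quad(j<i\leq r+1).
\]
By \eqref{eq:prod}, the test function of $Y_j\cdots Y_r$ arises from the tensor product, in the variables $(k,v)$, by shifting the $v$-variables of the $i$-th factor by $c(t_{i+1}+t_i-t_j)$. Each shift is at least $-4cr\eps>-\delta$. So $Y_j\cdots Y_r$ is itself elementary, with strictly negative transfers. By \eqref{eq:kill}, the product and all its $u$-translates annihilate $\eta$.

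Taking adjoints, the products with $\sum_iK^0_i>r\eps$ have vanishing expectation values in $\eta$ as well. Hence the bounded continuous function $u\mapsto\langle\eta,\pi_\infty(\alpha_{(u,0)}Z)\eta\rangle$ has spectrum in $[-2r\eps,2r\eps]$. As $\eps$ is arbitrarily small, it is constant. This proves the claim.

Lemma~\ref{lem:disj} now gives $\rho(B\ot A')=0$, and by conjugation $\rho(B^*\ot A')=0$, for all such $B$ and $A'$. For smooth $C\in\M$, the bounded continuous function $\rho(\alpha_{(u,v)}(C^\te)\ot A')$ therefore vanishes on the test functions $g_1(u)g_2(v)$ with $g_1\in C_c^\infty(0,\infty)$ and $\hat g_2\in C_c^\infty(\Rl\setminus\{0\})$. So it is independent of $v$ for $u>0$. On $W$ it equals $\langle A'^*\Om,U(u,v)C\Om\rangle$. It follows that $P_v=0$, contradicting (N).
\end{proof}

\subsection{Triviality of small double cone algebras}

Let $\fC$ be the $C^*$-algebra of all operators on which $\alpha$ acts norm continuously. Let $\fJ_u,\fJ_v$ be its closed ideals generated by the $C_0$-functions of $P_u$ and $P_v$, and put $\fJ:=\fJ_u+\fJ_v$. Write $E_u(\La),E_v(\La)$ for the spectral projections of $P_u,P_v$ for $[0,\La]$. Elements of $\fC$ are norm limits of operators with bounded momentum transfer. Hence $\|T-TE_w(\La)\|\to0$ as $\La\to\infty$, for $T\in\fJ_w$ and $w=u,v$.

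\begin{lemma}{\bf (Commutativity at large momenta)}\label{lem:comm}
$[\fA,\fN]\subset\fJ$.
\end{lemma}
\begin{proof}
It suffices to consider $T=[C^\te,D^{-\te}]$ with smooth $C\in\alpha_{-x}(\M)$, $D\in\M'$, and $x\in W$. We refine the commutator computation of \cite{BS}. For $h,h'\in C_c^\infty(\Rl^2)$,
\begin{equation}\label{eq:comm}
 h(P)\,T\,h'(P)=\iint dE(p)\,h(p)\,[\alpha_{Qp}(C),\alpha_{-Qp'}(D)]\,h'(p')\,dE(p'),
\end{equation}
where the integral of a smooth compactly supported operator function is defined by Fourier transformation. For the term $C^\te D^{-\te}$ this follows from the two forms of the warped convolution. The other term first gives the integrand $\alpha_{-Qp}(D)\alpha_{Qp'}(C)$. Applying $\alpha_{Q(p-p')}$ to it does not change the integral, because $(p-p')\cdot Q(p-p')=0$.

If $Q\supp h'\subset W+2x$, the integrand in \eqref{eq:comm} vanishes for all $p$ in a neighborhood of the closed forward light cone. So $T\chi(P_u)\chi(P_v)=0$ for some continuous function $\chi$ which equals $1$ for large arguments. Then $T=T(1-\chi(P_u))+T\chi(P_u)(1-\chi(P_v))\in\fJ$.
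\end{proof}

\begin{lemma}{\bf (Properties of local operators)}\label{lem:local}
Let $O$ be a double cone.
\begin{enumerate}
\item[a)] If $T$ commutes with $\A(O+x)$ for all small $x$, then $\|TY\|=\|T\|\,\|Y\|$ for all $Y\in\A(O)$.
\item[b)] If $\ell_0=0$, $T\in\fJ_w$ and $\eps>0$, there is $Y\in\A(O)\cap\fC$ with $\|Y\|=1$ and $\|TYT^*\|<\eps$.
\end{enumerate}
\end{lemma}
\begin{proof}
a) This is the Schlieder property. It suffices to show $fe\neq0$ for non-zero spectral projections $f$ of $T^*T$ and $e$ of $Y^*Y$. Borchers' lemma \cite{Bo67} states the following for a unitary group with positive generator: if $fe=0$ and $f$ commutes with the small translates of $e$, then $f$ is orthogonal to all translates of $e$.

Assume $fe=0$. Applying the lemma along two timelike directions, we get $f\alpha_x(e)=0$ for all small $x$. These $\alpha_x(e)$ lie in a common wedge algebra, and for $A'$ in its commutant $fA'U(x)e\Om=0$. By analyticity this holds for all $x$. Averaging over $x$ gives $\om(e)fA'\Om=0$. As $\om(e)>0$ and the vectors $A'\Om$ are dense, $f=0$.

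b) It is enough to make $\|E_w(\La)YE_w(\La)\|$ arbitrarily small, for given $\La$. Smearing a non-scalar operator from a smaller double cone, we find a smooth non-scalar $Y_0$ which lies in $\A(O)$ together with all its derivatives. Let $\partial$ be the derivative along the light ray belonging to $P_w$. If the claim were false, there would be $\eps'>0$ with
\[
 \eps'\|\partial^rY_0\|\leq\|E_w(\La)(\partial^rY_0)E_w(\La)\|\leq(2\La)^r\|Y_0\|,\qquad r\in\mathbb N .
\]
The translates of $Y_0$ along this light ray would then form an entire function. On a half line they commute with a fixed wedge algebra, so they would do so everywhere. By Lemma~\ref{lem:irr}, $Y_0$ would be a scalar.
\end{proof}

\begin{theorem}{\bf (Minimal length and non-injectivity)}\label{thm:min}
For every two-dimensional Borchers triple satisfying {\rm(N)} and every $\kappa>0$, the factor $\M_\te$ is not injective, and $\ell_0>0$.
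\end{theorem}
\begin{proof}
If $\M_\te$ were injective, $A\ot A'\mapsto AA'$ would be continuous on $\M_\te\ot_{\min}\M_\te'$ \cite{Co,EL}. The state \eqref{eq:dec} would then extend from $\fM\ot_{\min}\fN$ to $\fA\ot_{\min}\fN$, contradicting Proposition~\ref{prop:nodec}.

Now assume $\ell_0=0$. For $a\in W$ let $\mathfrak B_a:=C^*(\alpha_a(\fM),\alpha_{-a}(\fN))$. We show that $\mathfrak B_a\cap\fJ=\{0\}$. Let $T=T_u+T_v$ lie in this intersection, with $T_w\in\fJ_w$ and $\|T\|\leq1$. Choose double cones $O_1,O_2$ whose closures are spacelike separated and contained in $(W-a)\cap(W'+a)$.

By Lemma~\ref{lem:local}~b), there is $Y_2\in\A(O_2)\cap\fC$ of norm one with $\|T_vY_2T_v^*\|<\eps$. So $S:=TY_2T^*$ is within $\eps$ of an element $S_u\in\fJ_u$. Next, there is $Y_1\in\A(O_1)\cap\fC$ of norm one with $\|S_uY_1S_u^*\|<\eps$. Using part a) twice,
\[
 \|T\|^4=\|S\|^2=\|SY_1S^*\|\leq3\eps+\eps^2 .
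\]
Hence $T=0$.

The quotient map $\fC\to\fC/\fJ$ is thus isometric on each $\mathfrak B_a$. Letting $a\to0$, it is isometric on $C^*(\fM,\fN)$. So $\om$ defines a state on the image of this algebra, which extends to a state on $\fC/\fJ$. The images of $\fA$ and $\fN$ commute by Lemma~\ref{lem:comm}. We obtain a decoupling state, contradicting Proposition~\ref{prop:nodec}.
\end{proof}

\section{Local observables of the deformed free field}\label{sec:free}

Let now $\M$ be the wedge algebra of the free neutral scalar field of mass $m>0$, on the Bose Fock space over $L^2(\Rl,d\beta)$, with $p(\beta)=m(\cosh\beta,\sinh\beta)$. We define
\begin{equation}\label{eq:lH}
 \ell_H:=\inf_{s>0}\Big(s+\frac\kappa2\,f(s)\Big),\qquad
 f(s):=-\int_\Rl\frac{dk}{2\pi}\,\log\Big(1-e^{-2s\sqrt{k^2+m^2}}\Big).
\end{equation}
Since $f(s)\leq\pi/(12s)$, we have $\ell_H\leq\sqrt{\pi\kappa/6}$ for all masses.

We shall see that at energy $N$, the vectors $\Delta^{1/4}A\Om$, $A\in\M_\te$, describe particles essentially confined to an interval of length $\kappa N$. The number of such states grows at most like $e^{2\ell_HN}$, and the split property will depend only on the square root of this number.

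We choose units with $m=1$. The letter $C$ denotes constants depending only on $\kappa$. We write $H=P^0$ and $\Phi(A):=\Delta^{1/4}A\Om$.

\subsection{Analyticity of wave functions}

The first step of the next proof adapts Lechner's method of contracted matrix elements \cite[Sec.~4]{Le08}. We give it in full because that section assumes a regular scattering function.

\begin{lemma}{\bf (Growth of the wave functions)}\label{lem:wave}
Let $A\in\M_\te$ and $n\geq1$. The $n$-particle component of $\Phi(A)$ extends to an analytic function $\psi_n$ on $|\mathrm{Im}\,\zeta_j|<\pi/2$. For $|\la_j|\leq\frac12$,
\begin{equation}\label{eq:wave}
 |\psi_n(\beta+i\la)|\leq\|A\|\,(2q^0)^{Cn}\exp\Big(\frac\kappa2\sum_j|\la_j|\;p(\beta_j)\cdot q\Big),\qquad q:=\sum_jp(\beta_j).
\end{equation}
\end{lemma}
\begin{proof}
Let $\|A\|=1$. The field $\phi^{-\te}$ has the creation part $z^\dagger(\beta)=a^*(\beta)e^{-ip(\beta)\cdot QP}$ and the annihilation part $z(\beta)=z^\dagger(\beta)^*$. For $\supp g\subset W'$, the operator $A$ commutes weakly with $\phi^{-\te}(g)$ on vectors of finite particle number. To see this, take $g$ real, smear $e^{is\phi(g)}$ over small translations into $W'$, and warp it to an element of $\M_\te'$. Then differentiate at $s=0$ on vectors of bounded energy, and remove the smearing and the energy bound by the particle number estimates.

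Let $\Xi,\Xi'$ be unit vectors with at most $n$ particles. The functions
\[
 \langle\Xi,[z(\beta),A]\,\Xi'\rangle\qquad\text{and}\qquad\langle\Xi,[A,z^\dagger(\beta)]\,\Xi'\rangle
\]
have $L^2$-norms at most $2\sqrt{n+1}$. The one-particle vectors $\phi(g)\Om$, $\supp g\subset W'$, form a core for $\Delta^{-1/2}$, which shifts the rapidity by $i\pi$. The commutation relation therefore says that the first function lies in the Hardy space of the strip $-\pi<\mathrm{Im}\,\beta<0$, and that the second is its boundary value at $\beta-i\pi$.

\emph{Step 1: ordered imaginary parts.} Write $p_j=p(\beta_j)$ and $p_I=\sum_{j\in I}p_j$, and let $|I\rangle:=\prod_{j\in I}a^*(\beta_j)\Om$. For disjoint index sets $I,I'$ consider the distribution
\[
 w(I|I'):=\sum_\gamma(-1)^{|\gamma|}\,\delta_\gamma\;e^{-ip_{I\setminus\gamma}\cdot Qp_{I'\setminus\gamma}}\,\langle I\setminus\gamma|\,A\,|I'\setminus\gamma\rangle .
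\]
Here $\gamma$ runs over the partial matchings between $I$ and $I'$, and $\delta_\gamma=\prod_{(i,j)\in\gamma}\delta(\beta_i-\beta_j)$. For $0\leq r\leq n$ put
\[
 G_r:=\exp\Big(i\sum_{i<j}\epsilon_i\epsilon_j\,p_i\cdot Qp_j\Big)\,w(\{r+1,\dots,n\}\,|\,\{1,\dots,r\}),
\]
with $\epsilon_j=-1$ for $j\leq r$ and $\epsilon_j=1$ otherwise. In particular,
\begin{equation}\label{eq:G0}
 G_0=\sqrt{n!}\,\exp\Big(-\frac{i\kappa}2\sum_{i<j}\sinh(\beta_i-\beta_j)\Big)\,(A\Om)_n .
\end{equation}
Let $I=\{r+2,\dots,n\}$ and $I'=\{1,\dots,r\}$. Sorting the matchings according to whether they involve $r+1$, the canonical commutation relations give
\begin{align*}
 G_r&=\sum_\gamma(-1)^{|\gamma|}\delta_\gamma\,y_\gamma\;e^{2ip_{r+1}\cdot Qp_\gamma}\,\langle I\setminus\gamma|\,[z(\beta_{r+1}),A]\,|I'\setminus\gamma\rangle,\\
 G_{r+1}&=\sum_\gamma(-1)^{|\gamma|}\delta_\gamma\,y_\gamma\;e^{-2ip_{r+1}\cdot Qp_\gamma}\,\langle I\setminus\gamma|\,[A,z^\dagger(\beta_{r+1})]\,|I'\setminus\gamma\rangle .
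\end{align*}
Now $\gamma$ matches $I$ with $I'$, the vector $p_\gamma$ contains one momentum from each matched pair, and
\[
 y_\gamma=\exp i\Big(\sum_{i<j\text{ in }I}p_i\cdot Qp_j+\sum_{i<j\text{ in }I'}p_i\cdot Qp_j+p_{I\setminus\gamma}\cdot Qp_\gamma+p_\gamma\cdot Qp_{I'\setminus\gamma}\Big).
\]
For fixed matched variables, $y_\gamma$ is a phase depending on $I\setminus\gamma$ times a phase depending on $I'\setminus\gamma$, so it can be absorbed in the two vectors. The factor $e^{2ip_{r+1}\cdot Qp_\gamma}$ is bounded by $1$ for $-\pi\leq\mathrm{Im}\,\beta_{r+1}\leq0$, and $p(\beta-i\pi)=-p(\beta)$.

Smear $G_r$ with functions $f_j$ in the variables $j\neq r+1$. By the above, the result is a Hardy function of $\beta_{r+1}$ with lower boundary value $G_{r+1}$. Its norm is at most $(2n)^{Cn}\prod\|f_j\|_2$, since there are at most $n!$ matchings.

It follows that the $G_r$ are tempered, and that their Fourier transforms are that of $G_0$ multiplied by the real exponentials which implement the shifts by $-i(\pi,\dots,\pi,0,\dots,0)$, with $r$ entries $\pi$. So $G_0$ is the boundary value of a function analytic in $\beta-i\mu$, where $\mu$ lies in the open simplex with these vertices,
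\[
 \La_n=\{\pi>\mu_1>\dots>\mu_n>0\}.
\]
For $f_j$ with Fourier transforms in $C_c^\infty$, the supremum over $\beta$ of $|G_0*(f_1\ot\dots\ot f_n)(\beta-i\mu)|$ is logarithmically convex in $\mu$, by the three lines theorem. It is therefore at most $(2n)^{Cn}\prod\|f_j\|_2$ on $\La_n$, and this bound extends to all $f_j\in L^2$. Taking characteristic functions of intervals and using the mean value property on a polydisc, we obtain
\begin{equation}\label{eq:point}
 |G_0(\beta-i\mu)|\leq(2n)^{Cn}\operatorname{dist}(\mu,\partial\La_n)^{-n/2}.
\end{equation}

\emph{Step 2: arbitrary imaginary parts.} The function $(A\Om)_n$ is symmetric. By \eqref{eq:G0}, it is thus a boundary value from the tube over each permuted copy of $\La_n$. The edge-of-the-wedge theorem for non-opposite cones \cite{Ep} and Bochner's tube theorem give a single analytic function, with the same boundary value, on the tube over their convex hull $(0,\pi)^n$. Since $\Delta^{1/4}$ shifts all rapidities by $-i\pi/2$, this yields $\psi_n$.

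Let $|\la_j|\leq1$ and $\delta(\la):=\min\{\frac12,|\la_i-\la_j|:i\neq j\}$. We insert \eqref{eq:point} in \eqref{eq:G0} and use $\cosh(\beta_i-\beta_j)=p_i\cdot p_j$ and $\sin|\la_i-\la_j|\leq|\la_i|+|\la_j|$. This gives
\[
 |\psi_n(\beta+i\la)|\leq(2n)^{Cn}\,\delta(\la)^{-n/2}\exp\Big(\frac\kappa2\sum_j|\la_j|\,p_j\cdot q\Big).
\]
To remove $\delta(\la)$, average the subharmonic function $\log|\psi_n|$ over the circle
\[
 \beta+i\la+\varrho\,e^{i\varphi}\,(1,2,\dots,n)/n,\qquad\varrho:=(2q^0)^{-2}.
\]
On this circle the exponent increases by at most $C$. The set of $\varphi$ where $\delta<s<\frac12$ has measure at most $Cn^2(ns/\varrho)^{1/2}$. So the mean of $\log(1/\delta)$ is at most $C\log(2n/\varrho)$. As $n\leq q^0$, \eqref{eq:wave} follows.
\end{proof}

\subsection{Phase space estimates}

For $A'\in\M_\te'$ let $\Phi'(A'):=\Delta^{-1/4}A'\Om$. The map $\Phi\ot\Phi'$ is the analogue of $\Phi$ for $\M_\te\bt\M_\te'$ and $\Om\ot\Om$, so it is a normal contraction into $\Hil\ot\Hil$. For a bounded Borel function $b$ we consider the functional
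\[
 \nu_b(A\ot A'):=\langle J\Phi'(A'),b(P)\Phi(A)\rangle .
\]
For $N\in\mathbb N$ and $j\in\mathbb Z$, let $\Gamma_{N,j}$ be the set of forward momenta with mass in $[N,N+1)$ and rapidity in $[j/N,(j+1)/N)$.

\begin{proposition}{\bf (Norms at fixed mass)}\label{prop:cell}
For each $\eps>0$ there is a constant $C_\eps$ with the following property. If $b$ vanishes outside some $\Gamma_{N,j}$, then $\nu_b$ extends to a normal functional on $\M_\te\bt\M_\te'$, and
\[
 \|\nu_b\|\leq C_\eps\,e^{(\ell_H+\eps)N}\,\|b\|_\infty .
\]
\end{proposition}
\begin{proof}
The boosts are modular automorphisms and commute with $J$, so we may assume $j=0$. On $\Gamma_{N,0}$ we have $|p^0-N|\leq3$ and $|p^1|\leq3$. Put $h(p):=\exp(-(p^0-N)^2-(p^1)^2)$, and let $\Pi$ project onto the particle numbers $1,\dots,N$. Then $b(P)=b(P)\Pi$.

\emph{Step 1: confinement.} Let $Z\in\M_\te\ot\M_\te'$ be a finite sum of elementary tensors with $\|Z\|\leq1$, and $\Xi:=(\Phi\ot\Phi')Z$. Its component with $n$ particles in the first factor is an $\Hil$-valued function $\psi_n$. It satisfies \eqref{eq:wave} with $\|A\|$ replaced by $1$, because slicing with a bounded functional is a map of the same norm.

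Let $1\leq n\leq N$ and $0<\eta\leq\frac14$. In the momentum variables $k_j=\sinh\zeta_j$, the $n$-particle component of $(h(P)\ot1)\Xi$ is
\[
 F_n(k)=h(\mathbf q)\,\psi_n(\zeta)\prod_j(\cosh\zeta_j)^{-1/2},\qquad\mathbf q:=\sum_jp(\zeta_j).
\]
We continue it to $|\mathrm{Im}\,k_j|\leq\eta$. Write $\zeta=\beta+i\la$ and
\[
 y_j:=\mathrm{Im}\,k_j=\cosh\beta_j\sin\la_j,\qquad\sigma:=\sum_j|y_j|\leq\eta N,\qquad D:=|\mathrm{Re}\,\mathbf q-(N,0)|,
\]
with the Euclidean norm. Each component of $\mathrm{Im}\,\mathbf q$ and of $\mathrm{Re}\,\mathbf q-q$ has modulus at most $\sigma$. Moreover $|\la_j|\cosh\beta_j\leq(1+2\eta)|y_j|$ and $p(\beta_j)\cdot q\leq(q^0+|q^1|)\cosh\beta_j$. The exponents coming from $h$ and from \eqref{eq:wave} therefore add up to at most
\[
 -D^2+2\sigma^2+\frac\kappa2(1+2\eta)\,\sigma\,(N+2D+2\sigma)\leq-\frac{D^2}2+R\sigma,\qquad R:=\Big(\frac\kappa2+C_1\eta\Big)N,
\]
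where $C_1=2\kappa^2+3\kappa+2$. Since $q^0\leq2N+D$ and $\sum_j|\mathrm{Re}\,k_j|\leq N+D$, we obtain
\[
 \|F_n(k)\|\leq(2N)^{CN}\exp\Big(R\sum_j|y_j|-\sum_j|\mathrm{Re}\,k_j|\Big).
\]
Let $x$ be the position operator conjugate to $k$, let $V:=\eta\max(|x|-R,0)$, and let $\mathcal V$ be the additive second quantization of $V$. We shift the contour to each of the $3^n$ points $y\in\{0,\pm\eta\}^n$, apply Plancherel's theorem, and sum over $y$ and $n$. This gives
\[
 \|(e^{\mathcal V}h(P)\Pi\ot1)\Xi\|\leq(2N)^{CN}.
\]
Without the weight $e^{\mathcal V}$, the norm is at most $1$. H\"older's inequality for the spectral measure of $\mathcal V$ now yields, with $t:=N^{-1/2}$,
\begin{equation}\label{eq:weight}
 \|(e^{t\mathcal V}h(P)\Pi\ot1)\Xi\|\leq(2N)^{C\sqrt N}.
\end{equation}

\emph{Step 2: counting.} Fix $s>0$. The operator $e^{-sH}e^{-t\mathcal V}$ is the multiplicative second quantization of $T_1:=e^{-s\sqrt{k^2+1}}e^{-tV}$, and $\|T_1\|<1$. We use the Lieb-Thirring inequality $\tr(XYX)^r\leq\tr X^rY^rX^r$ for positive $X,Y$ \cite{LT}. It bounds the Hilbert-Schmidt norm by
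\[
 \log\|e^{-sH}e^{-t\mathcal V}\|_2^2=\sum_{r\geq1}\frac{\tr(T_1^*T_1)^r}r
 \leq\sum_{r\geq1}\frac1{2\pi r}\int e^{-2rtV(x)}dx\int e^{-2rs\sqrt{k^2+1}}\,dk
 \leq\Big(2R+\frac1{t\eta}\Big)f(s).
\]
So $T:=b(P)h(P)^{-1}e^{-t\mathcal V}$ satisfies
\begin{equation}\label{eq:HS}
 \|T\|_2\leq\|b\|_\infty\exp\Big(18+s(N+3)+\Big(R+\frac{\sqrt N}{2\eta}\Big)f(s)\Big).
\end{equation}
The formula $\tau_T(\xi\ot\xi'):=\langle J\xi',T\xi\rangle$ defines a linear functional of norm $\|T\|_2$ on $\Hil\ot\Hil$, and
\[
 \nu_b(Z)=\tau_T\big((e^{t\mathcal V}h(P)\Pi\ot1)(\Phi\ot\Phi')Z\big).
\]
If $\tau_T$ is replaced by the scalar product with a vector in the domain of $e^{t\mathcal V}\ot1$, the right hand side is a normal functional of $Z$. Its norm is controlled by \eqref{eq:weight} and Kaplansky's density theorem. Hence $\nu_b$ is a norm limit of normal functionals, and so is normal. By \eqref{eq:weight} and \eqref{eq:HS},
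\[
 \|\nu_b\|\leq\|b\|_\infty\exp\Big(N\Big[s+\frac\kappa2f(s)+C_1\eta f(s)\Big]+o(N)\Big).
\]
Choosing first $s$ and then $\eta$ proves the claim.
\end{proof}

\subsection{The split property for large double cones}

The passage from the split property to local observables in the following proof is that of \cite{BL,Mu,Le08}, adapted to a positive splitting distance.

\begin{theorem}{\bf (Existence of local observables)}\label{thm:split}
Consider the deformed free field of mass $m>0$ in two dimensions, and let $O=(W+x)\cap(W'+y)$ have diameter $|O|>\ell_H$. Then:
\begin{enumerate}
\item[a)] The inclusion $\alpha_y(\M_\te)\subset\alpha_x(\M_\te)$ is split.
\item[b)] $\A(O)\cong\M_\te'\bt\M_\te$ is a non-injective factor of type {\rm III}$_1$.
\item[c)] $\Om$ is cyclic and separating for $\A(O)$.
\end{enumerate}
In particular, $0<\ell_0\leq\ell_H\leq\sqrt{\pi\kappa/6}$.
\end{theorem}
\begin{proof}
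By covariance, we may take $x=0$ and $y$ on the positive $x^1$-axis, at distance $a>\ell_H$. Then $\Phi(\alpha_y(A))=e^{-aH}\Phi(A)$, and so
\[
 \om(\alpha_y(A)A')=\om(A)\om(A')+\sum_{N,j}\nu_{b_{N,j}}(A\ot A'),\qquad b_{N,j}(p):=e^{-ap^0}\,1_{\Gamma_{N,j}}(p).
\]
We have $\sum_j\|b_{N,j}\|_\infty\leq C_aNe^{-aN}$. By Proposition~\ref{prop:cell}, the series converges in norm to a normal state on $\M_\te\bt\M_\te'$. Its GNS representation is $A\ot A'\mapsto\alpha_y(A)A'$, which is therefore normal.

Any two normal unital representations of a type III factor on separable Hilbert spaces are unitarily equivalent. So there is a unitary $\Hil\to\Hil\ot\Hil$ taking $\alpha_y(A)A'$ to $A\ot A'$. This proves a). Taking commutants and using Theorem~\ref{thm:min} gives b).

For c), write $\A(I)$ for the algebra of the double cone over an interval $I$ of the $x^1$-axis. Its commutant is generated by the two wedge algebras to the left and right of $I$. Suppose $|I_1\cap I_2|>\ell_H$. The splitting unitary for $I_1\cap I_2$ identifies $\A(I_1)'$ and $\A(I_2)'$ with tensor products of wedge algebras. Intersections of tensor products are computed factorwise, so
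\[
 \A(I_1)\vee\A(I_2)=\A(I_1\cup I_2).
\]
In the same way, $\bigcap_I\A(I)'$ is the tensor product of the intersections of all left and of all right wedge algebras. It is trivial by Lemma~\ref{lem:irr}. Thus the translates of $\A(I_0)$ generate $\mathcal B(\Hil)$ whenever $|I_0|>\ell_H$.

Choose such an $I_0$ with closure inside $(0,a)$. A vector orthogonal to $\A(O)\Om$ is orthogonal to $\alpha_{x_1}(A_1)\cdots\alpha_{x_r}(A_r)\Om$ for all $A_i\in\A(I_0)$ and small $x_i$. By the spectrum condition this extends to all $x_i$, so the vector vanishes. Finally, $\Om$ is separating because $\A(O)\subset\M_\te$.
\end{proof}

\section{Conclusions}\label{sec:concl}

In four dimensions, the wedge-locality theorem of \cite{GL08} cannot be improved, whatever the interaction of the undeformed theory. The reason is that a distant cluster of particles acts on a localized operator by a phase that remembers the wedge. In two dimensions this obstruction is absent, and the deformation produces a minimal length instead. For the free field, observables above this length exist in abundance. This gives a local theory with the scattering function $e^{i\kappa m^2\sinh\beta}$, whose algebras differ from the hyperfinite ones of ordinary quantum field theory.

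Three points remain open in two dimensions. First, the proof of $\ell_0>0$ is by contradiction and gives no explicit lower bound. The counting in Section~\ref{sec:free} suggests $\ell_0=\ell_H$ for the free field, but we have proved only $\ell_0\leq\ell_H$. Second, the finiteness of $\ell_0$ has been shown only for the free field; for interacting theories it presumably requires a phase space condition. Third, theories with massless excitations, which violate (N), are not covered.

\end{document}
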